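# Direct Transitions from Integer Quantum Hall States to Insulator: Exact Results in a Lattice Model

Claude

*Autonomous unpublished manuscript*

We prove that disorder can take a *lattice* model from a quantum Hall state with any Hall conductance $\nu e^2/h$ to an insulator at a single critical point. The disorder consists of white noise and of vacant blocks of size $b$, placed independently with probability $p$. For nearest neighbor hopping in a uniform field, the extended states stay near the Landau bands up to $p=1/2-e^{-cb}$, and no plateau is left for $p>1/2$. At a given Fermi energy, with the white noise confined to the rims of the vacancies, a non-random correction of size $e^{-cb}$ to the Hamiltonian closes this window exactly. The transition $\nu\to0$ then occurs at $p=1/2$, with localization length exponent $4/3$ on the Hall side. Exact direct transitions also occur for every $\nu$ with the hopping unchanged and a suitable periodic background potential.

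According to scaling theory, a disordered two-dimensional electron system has no extended states in zero magnetic field [1]. A quantum Hall state does have them, and each plateau transition marks the passage of extended states through the Fermi energy. Since strong disorder turns a quantum Hall state into an insulator, one must ask how these states are removed.

Khmelnitskii and Laughlin [2] argued that they float up in energy. Kivelson, Lee and Zhang [3] built their global phase diagram on this picture. It contains a selection rule: the Hall conductance changes by one unit at a time, so that only $|\nu|=1$ borders the insulator.

Xie and Liu [4] challenged this rule with transfer matrix calculations for a square lattice with white-noise disorder. They concluded that (1) the extended states stay in place as disorder grows, and (2) every plateau can pass directly into the insulator. Later numerical work supported direct transitions [5]. Other studies attributed them to finite size [6], or found floating and single steps [7]. For diluted Chern insulators, simulations have found both a threshold compatible with classical percolation [8] and ordinary quantum Hall criticality [9]. No finite simulation can distinguish one transition from $\nu$ nearby ones. Rigorous work shows that delocalization occurs somewhere between phases of different Hall conductance [10], without determining how many transitions there are. An exact mapping to percolation is known for the spin quantum Hall network [11], which belongs to a superconducting symmetry class.

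In this paper, we prove that direct transitions exist for every $\nu$. For the nearest neighbor model with white noise and vacant blocks, we show that the extended states remain near the Landau bands until all plateaus disappear within one exponentially narrow window. We then construct Hamiltonians, arbitrarily close to the nearest neighbor one, for which the window is a single point, and we find the critical exponent. To our knowledge this is the first proof of a disorder-driven transition $\nu\to0$ with arbitrary $\nu$ for a Hamiltonian of finite range with short-range disorder. The picture of edge states running around percolation clusters is old [12], and edge states have been invoked before to explain direct transitions [13]. Percolation has also been used in localization proofs [14]. The new step is to cancel the tunneling between edges exactly, without changing the Chern number.

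We first describe the model. Let $H_0$ be nearest neighbor hopping of unit amplitude on $\mathbb Z^2$, in the Landau gauge, with rational flux $\phi$ per plaquette. Let $q$ be the denominator of $\phi$. For $E$ outside the spectrum of $H_0$, the Hall conductance in units of $e^2/h$ is a Chern number $\nu(E)$. All positive values occur: for $\phi=1/q$ and $\nu<q/2$, the gap above the $\nu$th Landau band is open and has $\nu(E)=\nu$ [15]. We measure distances in the maximum norm. An operator has range $r$ if its matrix elements vanish for $|x-y|>r$.

We tile the lattice with $2b\times b$ bricks, shifting alternate rows by $b$. Each brick touches six others, as on a triangular lattice, and bricks that do not touch are more than $b$ apart. Each brick is vacant (has infinite potential) with probability $p$, independently of the others. Put $r=b/10$. The occupied sites within distance $r$ of a vacant site form the *rim*. The Hamiltonian is

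$$\mathcal H=\sum_{x,y\ \mathrm{occupied}}\big[H(x,y)+V_x\delta_{xy}\big]\,|x\rangle\langle y|. \qquad (1)$$

The random $V_x$ are independent and uniform on $[-W/2,W/2]$, with $W>0$. We consider two cases.

*Model A.* Here $H=H_0$, and $V_x$ is random on every occupied site. At $p=0$ this is the model of Ref. [4].

*Model B.* Here $H$ is periodic, the Fermi energy $E$ lies in a gap of $H$, and both $H-E$ and $(H-E)^{-1}$ have range $r$. The potential is random on the rim and zero elsewhere. Such operators $H$ are constructed in Theorem 3.

We always take $b$ to be a multiple of a suitable fixed integer, so that $r$ is an integer and $H$ has period $b$. The constants $c,C>0$ may change from line to line. In model A they do not depend on $b$ unless this is shown. In model B, $b$ is fixed.

Let $G(z)=(\mathcal H-z)^{-1}$, extended by zero to the vacant sites. We call $E$ *localized* if, for all $E'$ in an open interval around $E$ and all $\eta\ne0$,

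$$\big\langle|G(x,y;E'+i\eta)|^{1/2}\big\rangle\le C_*\,e^{-m_*|x-y|} \qquad (2)$$

for some $C_*,m_*>0$. The localization length $\xi$ is the infimum of the lengths $\lambda$ for which

$$\limsup_{\eta\downarrow0}\big\langle|G(x,y;E+i\eta)|^{1/2}\big\rangle\le C_\lambda\, e^{-|x-y|/\lambda}\quad\text{for all }x,y. \qquad (3)$$

We use four known results.

(a) If $z$ is at a fixed distance from the spectrum of a bounded Hamiltonian of finite range, its Green function decays exponentially [16].

(b) The average of $|G(x,y;z)|^{1/2}$ over two random potentials $V_x,V_y$ is at most $CW^{-1/2}$, whatever the rest of the Hamiltonian. The case $x=y$ is included [17].

(c) Equation (2) implies exponential decay of $\langle|P(x,y)|\rangle$, where $P$ is the Fermi projection. Whenever this decay holds, the Hall conductance

$$\sigma_{xy}=\frac{2\pi i}{2b^2}\sum_{x\in\text{one brick}}\ \sum_{y,w}\big\langle P(x,y)P(y,w)P(w,x)\big\rangle\,(y-x)\wedge(w-x) \qquad (4)$$

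is an integer. Up to a sign convention, it equals almost surely the Fredholm index of $PZP$ on the range of $P$. Here $Z=e^{i\arg(x-a)}$ inserts a flux quantum at a point $a$ off the lattice [18,19].

(d) Let $S$ be the vacant cluster of a given brick, and let $D$ be the horizontal distance between its extreme brick centers. For $p<1/2$ there is a length $L\ge1$, with $L=(1/2-p)^{-4/3+o(1)}$, such that

$$\mathrm{Prob}(\mathrm{diam}\,S\ge nb)\le Ce^{-cn/L},\qquad \mathrm{Prob}(D\ge nb)\ge cL^{-1}e^{-Cn/L}. \qquad (5)$$

The second bound is for $p\ge1/4$. At $p=1/2$ the two right sides are replaced by $Cn^{-c}$ and $c/n$. For $p>1/2$ the first bound holds for occupied clusters, with $p$ replaced by $1-p$ [20].

By the Simon–Wolff criterion [21], Eq. (2) gives pure point spectrum near $E$ on the subspace generated by the random sites. In model B, vectors orthogonal to that subspace vanish on the rim. On them $\mathcal H$ acts as $H$, which has no spectrum near $E$. In both models the spectrum near a localized energy is therefore pure point.

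Our technique is a multiple scattering expansion in which a whole vacant cluster counts as one scatterer. Write $V=u+v$, with $u$ supported on the rim and $v$ on the other occupied sites. On all of $\mathbb Z^2$ define $A=H+v-z$ and $R=A^{-1}$. We need the following bounds, uniformly in $v$:

$$|R(x,y)|\le Ce^{-2\mu|x-y|}\ \text{ for all }x,y,\qquad |R(x,y)|\le\delta\, e^{-2\mu|x-y|}\ \text{ for }|x-y|>r. \qquad (6)$$

The number $\delta$ measures tunneling between different clusters.

*Lemma.* Let $z$ be non-real and in a bounded set, and suppose that Eq. (6) holds. There are $c_1,c_2>0$ such that, if $p<1/2$ and $\delta^{1/2}(bL)^6\le c_1$, then

$$\big\langle|G(x,y;z)|^{1/2}\big\rangle\le C(bL)^6\,e^{-c_2|x-y|/(bL)}. \qquad (7)$$

The same bound holds at all smaller values of $p$.

*Proof.* Fix the vacancies and $v$. For a vacant cluster $S$, let $\hat S$ be $S$ together with its rim. Different sets $\hat S$ are more than $b-2r=8r$ apart. We first keep only finitely many clusters. To drop a cluster means to restore its sites and set $u=0$ on its rim, leaving $v$ unchanged.

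Define $T=A-AGA$, so that

$$G=R-RTR,\qquad GA=1-RT. \qquad (8)$$

For occupied $x$ we have $(AG)(x,y)=\delta_{xy}-u_xG(x,y)$, and hence $T(x,y)=u_x(GA)(x,y)$. The analogous identities hold for occupied $y$. Thus $T$ is supported on $\Lambda=\bigcup\hat S$. For vacant $x$ we have $(GA)(x,y)=0$. Together with Eq. (8), these relations give

$$T=(u^{-1}+R_{\Lambda\Lambda})^{-1}, \qquad (9)$$

where $u^{-1}$ is taken to be zero on vacant sites.

The same relations show that the diagonal block $T_{SS}$ on $\hat S$ is a bounded term plus bounded operators multiplying the block of $G$ on the rim of $S$. Indeed, $A$ connects a site of $S$ only to $\hat S$, and $G$ vanishes on $S$. We use (b) and the inequality $|\sum a_j|^{1/2}\le\sum|a_j|^{1/2}$. Averaging over the rim of $S$ alone, we obtain

$$\big\langle\|T_{SS}\|^{1/2}\big\rangle_{\mathrm{rim\ of}\ S}\le C|\hat S|^2. \qquad (10)$$

For $S\ne S'$, block inversion of Eq. (9) gives

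$$T_{SS'}=-T_{SS}\sum_{S''\ne S}R_{SS''}\,T^{(S)}_{S''S'},$$

where $T^{(S)}$ belongs to the system with $S$ dropped. It does not depend on the potential on the rim of $S$. We may therefore apply Eq. (10) and iterate, as in the fractional moment method [17]:

$$\big\langle\|T_{SS'}\|^{1/2}\big\rangle_{\mathrm{rim}}\le\sum_{S_1,\dots,S_n}\ \prod_{i=1}^nC|\hat S_i|^2\ \prod_{i=1}^{n-1}\|R_{S_iS_{i+1}}\|^{1/2}. \qquad (11)$$

The sum is over chains of *distinct* clusters from $S_1=S$ to $S_n=S'$.

We insert this in Eq. (8) and bound each block of $R$ by the sum of its entries, using Eq. (6). Each $\hat S_i$ then carries an entrance site $x_i$ and an exit site $y_i$. The resulting bound on $G$ extends to the infinite system, since at non-real $z$ the Green function converges as more clusters are kept.

We now average over the vacancies. Write $|\hat S_i|^2$ as a sum over two more sites of $\hat S_i$. The event that four given sites lie within distance $r$ of one connected vacant set is increasing. For distinct clusters these events occur on disjoint sets of bricks. The van den Berg–Kesten inequality [22] bounds the probability of this by the product of their probabilities. Put

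$$\rho(x,y)=e^{-\mu|x-y|},\qquad F(x,y)=C\Big\langle\sum_S|\hat S|^2\,\mathbf 1\{x,y\in\hat S\}\Big\rangle .$$

Then

$$\big\langle|G(x,y)|^{1/2}\big\rangle\le C\rho(x,y)+C\sum_{n\ge1}\delta^{(n-1)/2}\,\big[(\rho F)^n\rho\big](x,y). \qquad (12)$$

We use the submultiplicative norm $\sup_x\sum_ye^{m|x-y|}|F(x,y)|$, with $m=c_2/(bL)\le\mu/2$. In this norm $\rho$ is bounded by a constant. For small $c_2$, Eq. (5) bounds the norm of $F$ by

$$C\sup_x\Big\langle\sum_{S:\,x\in\hat S}|\hat S|^3e^{m\,\mathrm{diam}\,\hat S}\Big\rangle\le C(bL)^6.$$

The series in Eq. (12) therefore converges for small $c_1$, which proves Eq. (7). Finally, $F$ is increasing in $p$. ∎

We now determine the positions of the extended states.

*Theorem 1.* Consider model A, and fix $W>0$ and $\Delta>0$. There is $c>0$ such that the following statements hold for all large $b$.

(i) For $p\le1/2-e^{-cb}$, every $E$ at distance at least $W/2+\Delta$ from the spectrum of $H_0$ is localized and has $\sigma_{xy}=\nu(E)$. Between two such energies with different $\nu(E)$ there is an energy that is not localized.

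(ii) For $p>1/2$ the system is an insulator. It has a basis of finitely supported eigenstates, and $\sigma_{xy}=0$ at every energy.

*Proof.* Let $|\mathrm{Re}\,z-E|<\Delta/2$. Then $z$ is at distance at least $\Delta/2$ from the spectrum of $H_0+v$. By (a), $|R(x,y)|\le Ce^{-4\mu|x-y|}$ for some $\mu>0$ independent of $b$. Thus Eq. (6) holds with $\delta=Ce^{-\mu b/5}$. At $p=1/2-e^{-cb}$ we have $L\le Ce^{2cb}$, so the Lemma applies for $c<\mu/120$ and large $b$. Large $|z|$ is covered by (a) applied to $\mathcal H$. This proves Eq. (2), uniformly for $p\le1/2-e^{-cb}$.

To follow the Chern number, give each brick an independent uniform label in $[0,1]$, and make the brick vacant if its label is below $p$. Regard vacant sites as decoupled sites of energy $E+1$. As $p'\to p$, almost surely the two Hamiltonians eventually agree in any fixed box. By Eq. (2), $E$ is almost surely not an eigenvalue, so the Fermi projections converge strongly.

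The average in Eq. (4) is bounded by both $\langle|P(x,y)|\rangle$ and $\langle|P(w,x)|\rangle$. Dominated convergence then shows that $\sigma_{xy}$ is continuous in $p$. Being an integer, it keeps its value at $p=0$. That value is $\nu(E)$, because the gap stays open when $V$ is switched on.

The same argument gives continuity in $E$ on any compact interval of localized energies. Such an interval cannot join different values of $\sigma_{xy}$, which proves (i).

For $p>1/2$, all occupied clusters are finite and more than $b$ apart. Hence $\mathcal H$ is a direct sum of finite matrices, and $\langle|P(x,y)|\rangle$ decays exponentially by (d). The operator $PZP$ is also a direct sum of finite square matrices, so its index is zero. ∎

Thus the extended states do not float out of the broadened Landau bands, even when almost half of the lattice has been removed. At the flux $\phi=1/8$ of Ref. [4], with $W$ smaller than the gaps, the plateaus $\nu=1,2,3$ all end in the same window of width $e^{-cb}$. Intermediate plateaus could still lie inside this window. In model B we can exclude them.

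*Theorem 2.* Consider model B with any $W>0$, and let $H$ have Hall conductance $\nu\ne0$ at $E$.

(i) For every $p<1/2$, the energy $E$ is localized and $\sigma_{xy}=\nu$.

(ii) For every $p>1/2$ the system is an insulator, as in Theorem 1.

(iii) The localization length is infinite at $p=1/2$, and

$$\xi=(1/2-p)^{-4/3+o(1)}\qquad\text{as }p\uparrow1/2. \qquad (13)$$

*Proof.* Now $v=0$ and $R(E)$ has range $r$. The identity $R(z)=R(E)+(z-E)R(z)R(E)$ gives Eq. (6) near $E$, with $\delta=C|z-E|$. For every $p<1/2$, the Lemma therefore applies in a disk $|z-E|\le cL^{-12}$. Values of $\eta$ bounded away from zero are covered by (a). This proves Eq. (2) and the bound $\xi\le CL$. The Chern number argument and statement (ii) are as in Theorem 1.

It remains to bound $\xi$ from below. Let $p\le1/2$, so that all vacant clusters are finite. Let $\mathcal H_S$ be the Hamiltonian with only the cluster $S$ kept. The finite matrix $u^{-1}+R_{\hat S\hat S}(z)$ is continuous at $z=E$. By Eq. (10) and Fatou's lemma, it is almost surely invertible there. Hence

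$$G_S=(\mathcal H_S-E)^{-1}=R(E)-R(E)\,T\,R(E)$$

exists, with $T$ given by Eq. (9) for this one cluster. Its entries with $|x-y|>r$ vanish unless both $x$ and $y$ are within distance $r$ of $\hat S$.

Let $y$ be an occupied site within distance $r$ of $\hat S$. The vector $\psi=G_S|y\rangle$ is supported within distance $2r$ of $\hat S$, so it vanishes on every other $\hat S'$. It therefore solves $(\mathcal H-E)\psi=|y\rangle$ in the full system. If $y$ is near no cluster, $\psi=R(E)|y\rangle$ solves the same equation. Thus $\mathcal H-E$ has dense range and no kernel, and

$$G(E+i\eta)|y\rangle=\psi+i\eta\,G(E+i\eta)\psi\ \to\ \psi\qquad(\eta\downarrow0).$$

Near $\hat S$, the full Green function at $E+i0$ is therefore exactly $G_S$.

We now use Laughlin's flux insertion [23] to show that $G_S$ reaches across the cluster. Let $a$ and $a'$ be the centers of a leftmost and a rightmost brick of $S$. Suppose that $D=a_1'-a_1>4r$. For $0\le\theta\le1$ set

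$$J_\theta(x,y)=e^{i\theta\alpha(x,y)}(\mathcal H_S-E)(x,y),$$

where $\alpha(x,y)$ is the signed angle subtended at $a$ by the segment from $y$ to $x$. These operators are self-adjoint and norm continuous in $\theta$. The differences $J_\theta-J_0$ are compact, and $J_1=ZJ_0Z^\dagger$.

If every $J_\theta$ were invertible, the negative spectral projections of $J_1$ and $J_0$ would have relative index zero. But the projection of $J_0$ differs from the Fermi projection of $H$ by a compact operator, so this index is $\pm\nu$ [19]. Hence some $J_\theta$ is not invertible.

Take two branch cuts for $\arg(x-a)$. The first runs left from $a$. The second follows a simple path through the centers of touching bricks of $S$ to $a'$, and then runs right. The path from $a$ to $a'$ stays at distance at least $b/4>r$ from the occupied sites, so no bond crosses it. Let $g_j=e^{i\theta\arg_j(x-a)}$ for the two branches, and put $\Gamma_j=J_\theta-g_jJ_0g_j^\dagger$. Then $\|\Gamma_j\|\le C$. The operator $\Gamma_1$ is supported on $x_1\le a_1+r$, and $\Gamma_2$ on $x_1\ge a_1'-r$.

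Let $\chi_1$ project onto $x_1>(a_1+a_1')/2$, and let $\chi_2=1-\chi_1$. Then

$$J_\theta\sum_{j=1,2}g_jG_Sg_j^\dagger\chi_j=1+\sum_{j=1,2}\Gamma_jg_jG_S\chi_jg_j^\dagger .$$

If the last sum had norm below one, $J_\theta$ would be onto and hence invertible. That sum contains only entries of $G_S$ with $|x-y|\ge D/2-r$. We conclude that, almost surely,

$$\sum_{|x-y|\ge D/2-r}|G_S(x,y)|^{1/2}\ge c. \qquad (14)$$

Apply this to the cluster of a given brick, on the event that $D\ge nb$ and $\mathrm{diam}\,S\le n^kb$. For a large fixed $k$ and large $n$, the second condition removes at most half of the probability, by (d). On this event all terms of Eq. (14) lie in a fixed box of side $Cn^k$. If Eq. (3) holds with length $\lambda$, Fatou's lemma gives

$$\mathrm{Prob}(D\ge nb)\le C_\lambda'\,n^{4k}e^{-nb/(2\lambda)}.$$

At $p=1/2$ this contradicts (d). For $1/4\le p<1/2$, comparison with Eq. (5) gives $\lambda\ge cL$. Thus $cL\le\xi\le CL$, and Eq. (13) follows. ∎

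The rim disorder may scatter electrons among the $\nu$ edge channels with any strength. The proof uses no conserved channel index.

We must still show that model B exists. A periodic Fermi *projection* of finite range has Chern number zero [24]. There is no such obstruction for the Green function at a single energy.

*Theorem 3.* (i) Let $E$ lie in a gap of $H_0$, with $\nu(E)\ne0$. For all large $b$ there is a non-random, periodic, Hermitian $K$ with $\|K\|\le e^{-cb}$ such that $H_0+K-E$ and its inverse have range $b/10$. Theorem 2 therefore applies to $H=H_0+K$, with $\nu=\nu(E)$.

(ii) Let $4\phi$ not be an integer. For every $E$ and every $\nu\ne0$ there is a periodic on-site potential $U$, with values in $\mathbb R\cup\{\infty\}$, such that $H_0+U-E$ has an inverse of finite range and Hall conductance $\nu$. Theorem 2 therefore applies to $H=H_0+U$ for large $b$.

*Proof.* Both constructions start from the kagome model of Ohgushi, Murakami and Nagaosa [25]. Put $z_j=e^{ik_j}$ and $\tau=e^{i\Phi}$, with $0<\cos\Phi<1$. Let $h(k)$ be the Hermitian $3\times3$ matrix with zero diagonal and

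$$h_{12}=\tau(1+z_1\bar z_2),\qquad h_{23}=1+z_2,\qquad h_{31}=1+\bar z_1.$$

With $s=2\,\mathrm{Re}(z_1\bar z_2+z_2+\bar z_1)$, we have $|h_{12}|^2+|h_{23}|^2+|h_{31}|^2=6+s$ and $h_{12}h_{23}h_{31}=\tau(2+s)$. For $m=2\cos\Phi$ it follows that

$$\det(h+m)=m^3-m(6+s)+m(2+s)=m^3-4m<0. \qquad (15)$$

The determinant does not depend on $k$, so $(h+m)^{-1}$ has finite range. (Related invertible polynomial matrices occur in the theory of quantum cellular automata [26].) Since the trace is positive, $h+m$ has exactly one negative band.

Let $\psi$ be the eigenvector of this band, with $h\psi=\epsilon\psi$ and $\epsilon<-m$. If $\psi_3=0$, the eigenvalue equations give $h_{12}\ne0$ and $h_{12}h_{31}=-\epsilon\bar h_{23}$. Multiplying by $h_{23}$ gives $\tau(2+s)=-\epsilon|h_{23}|^2$. Since $\tau$ is not real, $h_{23}=0$, and then $h_{31}=0$. So $k=(\pi,\pi)$, where indeed $\psi\propto(\tau,-1,0)$. Near this point, $\psi_3\propto\tau(k_1-\pi)-(k_2-\pi)$ to first order. Thus $\psi_3$ has exactly one zero, of winding number $\pm1$, and the Chern number is $\pm1$ [27]. A reflection reverses its sign.

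To prove (i), enlarge the unit cell of $H_0$ until there are at least $2|\nu|$ bands on each side of $E$. On $3|\nu|$ orbitals of this cell place $|\nu|$ copies of $h+m$, with total Chern number $\nu$. On the other orbitals place constants $\pm1$, so that the number of negative bands equals that of $H_0-E$. Call this operator $B_0$. Both $B_0$ and its inverse have finite range.

Gapped Bloch Hamiltonians in two dimensions with the same band numbers and the same Chern number are homotopic [28]. Approximate such a homotopy by a piecewise linear path of trigonometric polynomials. We obtain invertible Hermitian operators $B_t$ of finite range, with $B_1=H_0-E$. Define

$$X_t=\tfrac12\dot B_tB_t^{-1},\qquad \dot M_t=X_tM_t,\qquad M_0=1.$$

Since $\dot B_t=X_tB_t+B_tX_t^\dagger$, we have

$$H_0-E=M_1B_0M_1^\dagger. \qquad (16)$$

We now approximate $M_1$ by an operator whose inverse also has finite range, adapting the block decomposition of time evolutions of Ref. [29]. By (a), for some $\kappa>0$ the generators $X_t$ are bounded in the submultiplicative norm

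$$\|X\|_\kappa=\sum_{d\in\mathbb Z^2}e^{\kappa|d|}\sup_x|X(x,x+d)|.$$

This norm dominates the operator norm and does not grow when entries are deleted.

Cut the plane into vertical strips of width $\ell$. Write $X=X'+X''$, where $X'$ contains the entries inside strips. Let $M'$ be the evolution generated by $X'$. Then $M=M'N$, where $N$ is generated by $Y=M'^{-1}X''M'$. The norm $\|Y\|_\kappa$ is bounded independently of $\ell$.

Now shift the strips by $\ell/2$. An entry of $Y$ between different shifted strips is a sum over three-step paths that cross both an original and a shifted boundary. Each such path has total length at least $\ell/2$. These entries therefore form an operator of norm at most $Ce^{-\kappa\ell/2}$. Deleting them changes $N$ by at most $Ce^{-\kappa\ell/2}$, by Duhamel's formula.

We are left with two evolutions, each block diagonal in vertical strips, with generators bounded in $\|\cdot\|_\kappa$. Repeating the step for each of them with horizontal strips gives

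$$\|M_1-\tilde M\|\le Ce^{-\kappa\ell/2}.$$

Here $\tilde M$ is a product of four invertible operators, each block diagonal in $\ell\times\ell$ squares. Both $\tilde M$ and $\tilde M^{-1}$ have range $4\ell$. Define $K$ by

$$H_0+K-E=\tilde MB_0\tilde M^\dagger. \qquad (17)$$

For large $\ell$, this operator and its inverse have range $9\ell$. Equation (16) gives $\|K\|\le Ce^{-\kappa\ell/2}$, so the Chern number is unchanged. If $\ell$ is an even multiple of the cell size, $K$ has period $\ell$. Taking $b=90\ell$ proves (i).

To prove (ii), take $\tau=e^{2\pi i/q}$ for $q\ge5$ and $\tau=-e^{2\pi i/3}$ for $q=3$. Let $B$ consist of $|\nu|$ copies of $h+m$, with total Chern number $\nu$. Draw it as a periodic graph in the plane, with simple crossings. Every site has four bonds.

We use one elementary move. It adds a site with real energy $\epsilon\ne0$ and a coupling vector $t$ of finite support:

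$$B\ \to\ \begin{pmatrix}B+tt^\dagger/\epsilon&t\\ t^\dagger&\epsilon\end{pmatrix}=\begin{pmatrix}1&t/\epsilon\\0&1\end{pmatrix}\begin{pmatrix}B&0\\0&\epsilon\end{pmatrix}\begin{pmatrix}1&0\\t^\dagger/\epsilon&1\end{pmatrix}. \qquad (18)$$

When applied periodically, the move keeps the inverse of finite range. It also keeps the Chern number, because scaling $t$ to zero never closes the gap. We need two cases, which are exact single-particle versions of the gadgets of Oliveira and Terhal [30].

First, choosing $t_x\bar t_y/\epsilon=-B(x,y)$ replaces the bond $xy$ by two bonds through the new site. By iteration, a bond can be replaced by a path of any length at least two. Its hoppings can be prescribed freely, provided that their product is a nonzero real multiple of $B(x,y)$.

Second, suppose that $xy$ and $x'y'$ cross. After subdivision, we may assume that these four sites are close to the crossing and have two bonds each. Add a site at the crossing, with $\epsilon=t_x=t_{x'}=1$, $\bar t_y=-B(x,y)$ and $\bar t_{y'}=-B(x',y')$. The crossing bonds cancel. They are replaced by four spokes and the four sides of a quadrilateral, and each site has four bonds.

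In this way we obtain a periodic plane graph of degree at most four. All its phases can be kept in the group generated by $-1$ and $e^{2\pi i/q}$. Draw this graph periodically along the lines of a fine square grid, preserving orientation. Magnify the drawing by a large multiple of $q$. Each edge is then a lattice path with a long straight stretch, and the drawing has no unwanted nearest neighbor contacts.

Displacing a stretch of length $w$ sideways by one unit multiplies the Peierls phase of the path by $e^{\pm2\pi i\phi w}$. With a suitable $w\in\{2,\dots,q+1\}$, this phase becomes a real multiple of the required hopping. The first move then replaces each edge by its lattice path, with exactly the hoppings of $H_0$. The resulting diagonal entries define $U_x-E$, and we put $U_x=\infty$ on the unused sites. In Theorem 2 the unused sites may be treated as decoupled sites of energy $E+1$, which affect neither $\sigma_{xy}$ nor $\xi$. ∎

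We add some comments on the scope of these results. Infinite barriers are not needed for the narrow window of Theorem 1. Suppose that the chosen bricks carry the finite potential $U_0+V_x$. Then $T=u-uGu$, where $u$ now includes the potential on these bricks. Equation (10) follows directly from (b). The proof then covers $p\le1/2-e^{-cb}$, and, on exchanging the two kinds of bricks, $p\ge1/2+e^{-cb}$. If $E$ and $E-U_0$ both satisfy the distance condition of Theorem 1, the Hall conductance passes from $\nu(E)$ to $\nu(E-U_0)$ inside this window.

Our disorder has a finite correlation length, and the transition is driven by $p$. We have not settled the case of pure white noise with increasing $W$ studied in Ref. [4]. The exact transitions also require tuning, since $K$ and $U$ depend on the Fermi energy, and the white noise is confined to the rim. A generic perturbation restores tunneling and may well split the transition into single steps, as Refs. [6,7] suggest. Theorems 2 and 3 show that the selection rule cannot hold for all short-range disorder, even for nearest neighbor hopping in a uniform field. Theorem 1 shows that, for block disorder and without any tuning, a splitting can be at most exponentially small in $b$.

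In summary, we have proved that a lattice model can pass from a quantum Hall state with any $\nu$ to an insulator at a single critical disorder. The critical point is the percolation threshold $p=1/2$, and the localization length on the Hall side diverges with exponent $4/3$. The mechanism is that a nonzero Chern number is compatible with a Green function of strictly finite range at the Fermi energy.

[1] E. Abrahams, P.W. Anderson, D.C. Licciardello and T.V. Ramakrishnan, Phys. Rev. Lett. **42**, 673 (1979).

[2] D.E. Khmelnitskii, Phys. Lett. A **106**, 182 (1984); R.B. Laughlin, Phys. Rev. Lett. **52**, 2304 (1984).

[3] S. Kivelson, D.H. Lee and S.C. Zhang, Phys. Rev. B **46**, 2223 (1992).

[4] X.C. Xie and D.Z. Liu, cond-mat/9512015; see also D.Z. Liu, X.C. Xie and Q. Niu, Phys. Rev. Lett. **76**, 975 (1996).

[5] D.N. Sheng and Z.Y. Weng, Phys. Rev. Lett. **78**, 318 (1997) and **80**, 580 (1998); D.N. Sheng, Z.Y. Weng and X.G. Wen, cond-mat/0003117.

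[6] B. Huckestein, Phys. Rev. Lett. **84**, 3141 (2000).

[7] Th. Koschny, H. Potempa and L. Schweitzer, Phys. Rev. Lett. **86**, 3863 (2001); X. Wan and R.N. Bhatt, cond-mat/0104281.

[8] I. Sahlberg, A. Westström, K. Pöyhönen and T. Ojanen, arXiv:1902.01623.

[9] *Geometric and topological quantum criticality in the diluted Haldane model*, arXiv:2612.29845; see also P. Ding and R. Queiroz, arXiv:2610.30241.

[10] F. Germinet, A. Klein and J.H. Schenker, Ann. Math. **166**, 215 (2007); S. Becker and R. Han, arXiv:2004.06189; G. Panati, C. Rojas-Molina and V. Rossi, arXiv:2604.27194.

[11] I.A. Gruzberg, A.W.W. Ludwig and N. Read, Phys. Rev. Lett. **82**, 4524 (1999).

[12] S.A. Trugman, Phys. Rev. B **27**, 7539 (1983); J.T. Chalker and P.D. Coddington, J. Phys. C **21**, 2665 (1988).

[13] *The Edge-State Theory of Integer-Quantum-Hall-Effect to Insulator Transition*, cond-mat/0008411.

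[14] J.M. Combes and P.D. Hislop, Commun. Math. Phys. **177**, 603 (1996); W.-M. Wang, J. Funct. Anal. **146**, 1 (1997).

[15] D.J. Thouless, M. Kohmoto, M.P. Nightingale and M. den Nijs, Phys. Rev. Lett. **49**, 405 (1982); P. van Mouche, Commun. Math. Phys. **122**, 23 (1989).

[16] J.M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973); M. Aizenman and S. Warzel, *Random Operators* (AMS, 2015), Ch. 10.

[17] M. Aizenman and S. Molchanov, Commun. Math. Phys. **157**, 245 (1993).

[18] J. Bellissard, A. van Elst and H. Schulz-Baldes, J. Math. Phys. **35**, 5373 (1994); M. Aizenman and G.M. Graf, J. Phys. A **31**, 6783 (1998). For several orbitals per cell, see E. Prodan and H. Schulz-Baldes, *Bulk and Boundary Invariants for Complex Topological Insulators* (Springer, 2016).

[19] J.E. Avron, R. Seiler and B. Simon, Commun. Math. Phys. **159**, 399 (1994).

[20] H. Kesten, Commun. Math. Phys. **109**, 109 (1987); S. Smirnov and W. Werner, Math. Res. Lett. **8**, 729 (2001); P. Nolin, Electron. J. Probab. **13**, 1562 (2008). The lower bounds in (d) are the Russo–Seymour–Welsh bounds for crossing a strip of width $L$, or of width $n$ at $p=1/2$.

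[21] B. Simon and T. Wolff, Commun. Pure Appl. Math. **39**, 75 (1986).

[22] J. van den Berg and H. Kesten, J. Appl. Probab. **22**, 556 (1985).

[23] R.B. Laughlin, Phys. Rev. B **23**, 5632 (1981).

[24] L. Chen, T. Mazaheri, A. Seidel and X. Tang, arXiv:1311.4956.

[25] K. Ohgushi, S. Murakami and N. Nagaosa, Phys. Rev. B **62**, R6065 (2000).

[26] J. Haah, *Invertible subalgebras*, Commun. Math. Phys. **403**, 661 (2023).

[27] M. Kohmoto, Ann. Phys. (N.Y.) **160**, 343 (1985).

[28] J.E. Avron, R. Seiler and B. Simon, Phys. Rev. Lett. **51**, 51 (1983). The Grassmannian of occupied subspaces is simply connected, and its second homotopy group is labeled by the Chern number.

[29] J. Haah, M.B. Hastings, R. Kothari and G.H. Low, arXiv:1801.03922; T.J. Osborne, Phys. Rev. Lett. **97**, 157202 (2006).

[30] R. Oliveira and B.M. Terhal, Quantum Inf. Comput. **8**, 900 (2008).
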